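\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\lap}{\partial_z\partial_{\bar z}}

\begin{document}

\title[A mean value inequality and hyperbolicity]{A mean value inequality and the hyperbolicity of admissible families of log canonical stable minimal models}
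\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shentu and Zhao on the Picard, Borel, Viehweg, pseudo Kobayashi and Brody hyperbolicity of the base of an admissible family of log canonical stable minimal models. An elementary mean value inequality on the disc replaces the theory of degenerations of Hodge structure. An example shows that admissibility must include a condition on exceptional divisors, which the original proof uses but the original definition omits.
\end{abstract}

\maketitle

\section{Introduction}

Birkar \cite{Bir} constructed compact moduli spaces for varieties of any nonnegative Kodaira dimension. His objects are the \emph{stable minimal models} $(X,B),A$. Here $(X,B)$ is a connected projective slc pair with $K_X+B$ semi-ample, and $A\geq0$ is a $\bQ$-divisor such that, for small $t>0$, the pair $(X,B+tA)$ is slc and $K_X+B+tA$ is ample. The model is called \emph{lc} if $(X,B)$ is lc. It has type $(d,\Phi_c,\Gamma,\sigma)$ if $\dim X=d$, the coefficients of $A$ and $B$ belong to $c\bZ^{\geq0}$, the volume of $A$ on the general fibers of the fibration defined by $K_X+B$ belongs to the finite set $\Gamma$, and $\operatorname{vol}(K_X+B+tA)=\sigma(t)$ for small $t\geq0$. Let $\sM_{\rm lc}(d,\Phi_c,\Gamma,\sigma)$ be the stack of lc models of this type.

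Shentu and Zhao \cite{SZ} showed that the base of a family of such objects is hyperbolic in five senses, provided that the family varies and, up to birational equivalence, does not degenerate. The purpose of this article is to give a simpler proof. Call $(X',\Delta')\to S$ a \emph{log smooth family} if $X'\to S$ is smooth and projective and $\Delta'$ is a reduced simple normal crossing divisor whose strata are all smooth over $S$.

\begin{defn}\label{defn_admissible}
A family $(X,B),A\to S$ of lc stable minimal models over a smooth variety is \emph{admissible} if there are a log smooth family $(X',\Delta')\to S$ and a birational map $g:X'\dashrightarrow X$ over $S$ with the following properties.
\begin{itemize}
\item[(A1)] For each $s\in S(\bC)$, the map $g$ is defined on a dense open subset of $X'_s$ and induces a birational map $X'_s\dashrightarrow X_s$.
\item[(A2)] For some rational $\epsilon>0$, the divisor $\Delta'$ contains each prime divisor of $X'$ that dominates $S$ and has negative discrepancy with respect to $(X,B+\epsilon A)$.
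\end{itemize}
\end{defn}

\begin{thm}[cf.\ {\cite[Theorem 1.1]{SZ}}]\label{thm_main}
Let $f^o:(X^o,B^o),A^o\to S^o$ be an admissible family over a smooth quasi-projective variety, with classifying map $\xi^o:S^o\to\sM_{\rm lc}(d,\Phi_c,\Gamma,\sigma)$. If $\xi^o$ is generically finite, the following hold.
\begin{itemize}
\item \emph{(Viehweg hyperbolicity)} $K_S+D$ is big whenever $S$ is a smooth compactification of $S^o$ whose boundary $D=S\setminus S^o$ is a divisor.
\item \emph{(pseudo Kobayashi hyperbolicity)} There is a proper Zariski closed subset of $S^o$ such that two distinct points have positive Kobayashi pseudo-distance unless both belong to it.
\end{itemize}
If $\xi^o$ is quasi-finite, the following hold as well.
\begin{itemize}
\item \emph{(big Picard theorem)} Let $S$ be any projective compactification of $S^o$. A holomorphic map $\gamma:\bD^\ast\to S$ from the punctured disc extends holomorphically across $0$, unless $0\in\overline{\gamma^{-1}(S\setminus S^o)}$.
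\item \emph{(Borel hyperbolicity)} Holomorphic maps from algebraic varieties to $S^o$ are algebraic.
\item \emph{(Brody hyperbolicity)} Holomorphic maps $\bC\to S^o$ are constant.
\end{itemize}
\end{thm}

Definition \ref{defn_admissible} is not literally the one in \cite[Definition 4.5]{SZ}. That definition requires (A1), that the coefficients of $B$ be smaller than $1$, and that $A+B$ be the birational transform of a $\bQ$-divisor with support $\Delta'$. We do not need the restriction on $B$. The last requirement gives (A2) for the divisors that $g$ does not contract, and says nothing about the others. The proof in \cite{SZ} does use (A2) for all divisors: its formula (4.2) identifies the log pluricanonical forms of the two models, so these forms can have no poles on the generic fiber of $X'$ outside $\Delta'$. Thus Theorem \ref{thm_main} covers every family for which that formula holds. Without (A2) the statement is false.

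\begin{exmp}[Condition (A2) cannot be omitted]\label{exmp_counter}
The function $\phi(x)=x^2+2/x$ has degree $3$ and four simple critical points, with distinct critical values. On $X_t=\bP^1_x\times\bP^1_y$, for $t\in\bA^1$, put
$$A_t=0,\qquad B_t=\tfrac{7}{10}\big(\{y=t\}+\{y=\phi(x)\}+\{y=\infty\}\big).$$
The support of $B_t$ has only nodes and tacnodes, and a tacnode has lc threshold $3/4$. So $(X_t,B_t)$ is klt. The divisor $K_{X_t}+B_t$ has bidegree $(\frac1{10},\frac1{10})$ and is ample. An isomorphism $(X_t,B_t)\simeq(X_{t'},B_{t'})$ induces an automorphism of $\bP^1_y$ that permutes the four critical values and sends $\{t,\infty\}$ to $\{t',\infty\}$. Hence the classifying map is quasi-finite.

Let $X'=\bP^1_x\times\bP^1_w\times\bA^1$ and $\Delta'=\{w=0,1,\infty\}$, and define $g$ by $y=t+w(\phi(x)-t)$. This map is an isomorphism where $\phi(x)\neq t,\infty$, and it transforms $\frac7{10}\Delta'_t$ into $B_t$ for every $t$. All the conditions of \cite[Definition 4.5]{SZ} hold, but the base $\bA^1$ has none of the five properties. Condition (A2) fails for the divisor $\{\phi(x)=t\}\subset X'$, whose discrepancy is $-2/5$.
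\end{exmp}

\begin{exmp}[Cases where (A2) is automatic]
Condition (A2) holds if $\Delta'$ contains the birational transform of $A+B$ and all $g$-exceptional divisors, as in a simultaneous log resolution. In particular, by generic smoothness, the base of any family of lc stable minimal models has a stratification such that the family is admissible over each stratum. Condition (A2) also holds if $A=0$ and $(X,B)$ is the relative lc model of an lc pair $(X',B')$ with $B'$ supported on $\Delta'$, because passing to the lc model does not decrease discrepancies.
\end{exmp}

\emph{Viehweg hyperbolicity} for canonically polarized manifolds combines the work of Viehweg--Zuo \cite{VZ02} with that of Campana--P\u{a}un \cite{CP}. Using Hodge modules, it was extended by Popa--Schnell \cite{PS}, then to pairs by Wei--Wu \cite{WW}, and recently to stacks by Casalaina-Martin--Zhjeqi \cite{CMZ}. Related results on the log Kodaira dimension of the base are in \cite{Par,OAI}.

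\emph{Brody hyperbolicity} is due to Viehweg--Zuo \cite{VZ03} for canonically polarized manifolds, and to Popa--Taji--Wu \cite{PTW} and Deng \cite{Den} for wider classes. \emph{Kobayashi hyperbolicity} was obtained by To--Yeung \cite{TY} for effectively parametrized families of canonically polarized manifolds (see also \cite{Schu,BPW}), and its pseudo version by Deng \cite{Den}. The \emph{big Picard theorem} and \emph{Borel hyperbolicity} for families of manifolds with semi-ample canonical bundle are due to Deng--Lu--Sun--Zuo \cite{DLSZ}. Shentu \cite{Sh1,Sh2} has treated slc fibers, which we do not consider, by means of variations of mixed Hodge structure.

The earlier proofs for pairs extend a Higgs sheaf across the locus where an auxiliary variation of Hodge structure degenerates. This requires Hodge modules, or canonical extensions and the asymptotics of the Hodge metric. We extend no sheaf. Instead we bound finitely many functions, as follows.

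\begin{thm}\label{thm_bound}
Let $f:Y\to S$ be a surjective morphism of relative dimension $d$ between smooth projective varieties, with $\dim S>0$. Let $D\subset S$ and $\Delta\subset Y$ be reduced simple normal crossing divisors with $f^{-1}(D)\subset\Delta$. Assume that $(Y,\Delta)$ is a log smooth family over $S^o=S\setminus D$ and that
$$P:=K_Y+\Delta-f^\ast(K_S+D)$$
is big. Then there are
\begin{itemize}
\item a divisor $\Sigma\supset D$ and a smooth projective family of $d$-folds over $U=S\setminus\Sigma$, whose middle cohomology has Higgs bundle $(H,\theta)$ and Hodge norm $\|\cdot\|$,
\item a nonzero algebraic section $e$ of $H^{d,0}$, and
\item a smooth function $\rho>0$ on $U$ such that $\ddbar\log\rho$ extends to a K\"ahler form $\omega$ on $S$,
\end{itemize}
for which the functions $u_k(v):=\rho\,\|\theta_v^ke\|^2$ on $T_U$, extended by zero over $\Sigma$, have the following properties.
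\begin{enumerate}
\item Each $u_k$ is continuous on $T_{S^o}$, and $u_0=\rho\|e\|^2$ is continuous on $S$.
\item There is a constant $C$ with $u_k(\gamma'(0))\leq C$ for all $k$ and all holomorphic maps $\gamma:\bD\to S^o$.
\item Each $u_k$ is locally bounded on $T_S(-\log D)$.
\end{enumerate}
\end{thm}

The point of the proof is that one integral of $u_0$ controls all the $u_k$ (Lemma \ref{lem_mean}). This integral is finite because it is dominated by the $L^2$ norm of a holomorphic form. Neither semistable reduction nor fiber products enter the argument.

Several ideas are borrowed. The root cover and the comparison of Kodaira--Spencer maps in \S\ref{section_VZ} are those of Viehweg--Zuo \cite{VZ02,VZ03}. Inequalities of the form (\ref{eq_chain}) appear in \cite{Schu,TY,BPW,Den}. Lemma \ref{lem_mean} combines Ahlfors' proof of the Schwarz lemma with the weighted maximum argument known as the Heinz trick. Brunebarbe--Cadorel \cite{BC} used the Schwarz lemma in place of asymptotic Hodge theory for varieties with a generically immersive period map. The curvature inequality in \S\ref{section_Picard} is that of \cite{DLSZ}, and the maximum principle in \S\ref{section_Kobayashi} is Deng's \cite{Den}.

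Apart from textbook material, we quote Griffiths' curvature formula, three facts about stable families (\S\ref{section_stable}), and one theorem each of Campana--P\u{a}un, Bishop and Javanpeykar--Kucharczyk (\S\ref{section_hyperbolicity}). The facts about stable families play the role that the projectivity of the moduli space plays in \cite{SZ}. They apply equally to Example \ref{exmp_counter}, so they do not by themselves give hyperbolicity.

The analytic lemma is proved in \S\ref{section_norm}, and Theorem \ref{thm_bound} in \S\ref{section_VZ}. In \S\ref{section_admissible} we check that admissible families satisfy its hypotheses. Theorem \ref{thm_main} is deduced in \S\ref{section_hyperbolicity}.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item Varieties are irreducible and defined over $\bC$. The discrepancy of a divisor $E$ over a pair $(X,G)$ is written $a(E;X,G)$.
\item $\bD$ is the unit disc and $\bD^\ast=\bD\setminus\{0\}$. Integrals over subsets of $\bC^N$ refer to Lebesgue measure.
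\item For a holomorphic form $\nu$ of top degree, $|\nu\wedge\bar\nu|$ is the associated measure.
\item For a K\"ahler form $\omega$ and a holomorphic curve $\gamma$, we write $\gamma^\ast\omega=|\gamma'|^2_\omega\sqrt{-1}\,dz\wedge d\bar z$.
\end{itemize}

\section{Norm estimates on a disc}\label{section_norm}

\subsection{Curvature of the Hodge metric}
Let $h:Z\to U$ be a smooth projective morphism of relative dimension $d$ between smooth varieties, possibly with disconnected fibers. Fix a K\"ahler form on $Z$. Put
$$H=\bigoplus_{k=0}^dH^{d-k,k},\qquad H^{d-k,k}=R^kh_\ast\Omega^{d-k}_{Z/U}.$$
For $v\in T_{U,x}$, cup product with the Kodaira--Spencer class gives $\theta_v:H_x^{d-k,k}\to H_x^{d-k-1,k+1}$. The operators $\theta_v$ commute with one another, and $\theta$ is algebraic.

The Hodge norm of a class is the $L^2$ norm of its harmonic representative. It is therefore at most the $L^2$ norm of any Dolbeault representative. By Griffiths \cite{Gri}, applied to each Lefschetz summand, this metric has curvature $-(\theta\wedge\theta^\ast+\theta^\ast\wedge\theta)$.

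Let $\rho>0$ be a smooth function on $U$ such that $\omega=\ddbar\log\rho$ is a K\"ahler form. Let $\gamma$ be a holomorphic map from an open subset of $\bC$ to $U$. Curvature decreases in subbundles, so a nowhere vanishing holomorphic section $\eta$ of $\gamma^\ast H$ satisfies
\begin{equation}\label{eq_Griffiths}
\lap\log(\rho\|\eta\|^2)\geq|\gamma'|^2_\omega+\frac{\|\theta_{\gamma'}^\ast\eta\|^2-\|\theta_{\gamma'}\eta\|^2}{\|\eta\|^2}.
\end{equation}
Given a holomorphic section $e$ of $H^{d,0}$, put $\eta_k=\theta_{\gamma'}^ke$ and $u_k=\rho\|\eta_k\|^2$. Then $u_{d+1}=0$. For $k\geq1$ we have $\|\eta_k\|^2=\langle\eta_{k-1},\theta^\ast_{\gamma'}\eta_k\rangle\leq\|\eta_{k-1}\|\,\|\theta_{\gamma'}^\ast\eta_k\|$. Hence, wherever $u_k>0$,
\begin{equation}\label{eq_chain}
\lap\log u_k\geq|\gamma'|^2_\omega+\frac{u_k}{u_{k-1}}-\frac{u_{k+1}}{u_k}.
\end{equation}
Here and below, the term $u_k/u_{k-1}$ is omitted when $k=0$.

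\subsection{A mean value inequality}

\begin{lem}\label{lem_mean}
Let $u_0,\dots,u_d:\bD\to[0,\infty)$ be continuous, and let $u_{d+1}=0$. Suppose that, on the set $\{u_k>0\}$, the functions $u_0,\dots,u_k$ are positive and smooth and
$$\lap\log u_k\geq\frac{u_k}{u_{k-1}}-\frac{u_{k+1}}{u_k}.$$
Then $u_k(0)\leq C_d\int_\bD u_0$ for all $k$, where $C_d$ depends only on $d$.
\end{lem}

\begin{proof}
The functions $R^{2k}u_k(Rz)$, with $0<R<1$, satisfy the same hypotheses. Letting $R\to1$ at the end, we may assume that the $u_k$ are continuous on $\overline\bD$. Put
$$\lambda=1-|z|^2,\qquad b_k=(2d+3)(d+2-k),\qquad v_k=\frac{\lambda^{2k+2}u_k}{b_1\cdots b_k}\quad(0\leq k\leq d+1).$$
Let $M$ be the maximum of $v_k(z)$ over all $k$ and $z$. It suffices to prove that $M\leq\frac{32b_1}{\pi}\int_\bD u_0$. We may assume $M>0$. Then $M=v_k(z_0)$ for some $k\leq d$ and $z_0\in\bD$.

Suppose that $k\geq1$. Since $\lap\log\lambda=-\lambda^{-2}$, at $z_0$ we get
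$$0\geq\lambda^2\,\lap\log v_k\geq b_k\frac{v_k}{v_{k-1}}-b_{k+1}\frac{v_{k+1}}{v_k}-(2k+2)\geq b_k-b_{k+1}-(2k+2)>0.$$
This is impossible. So $k=0$ and $u_0(z_0)=M\lambda_0^{-2}$, where $\lambda_0=\lambda(z_0)$.

The disc with center $z_0$ and radius $r=\lambda_0/(4\sqrt{b_1})$ lies in $\bD$. On it $\lambda\geq\lambda_0/2$, and therefore $u_1\leq K:=16b_1M\lambda_0^{-4}$. The function $u_0+K|z-z_0|^2$ is subharmonic on this disc. Indeed, where $u_0>0$ we have $\lap u_0\geq u_0\,\lap\log u_0\geq-u_1\geq-K$, and at a zero of $u_0$ the sub-mean value property is clear. Averaging over the disc gives
$$\frac{M}{\lambda_0^2}\leq\frac1{\pi r^2}\int_\bD u_0+\frac{Kr^2}2=\frac1{\lambda_0^2}\left(\frac{16b_1}\pi\int_\bD u_0+\frac M2\right),$$
which is the required bound.
\end{proof}

\section{Hodge norms on the Viehweg--Zuo cover}\label{section_VZ}

In this section we prove Theorem \ref{thm_bound} and keep its notation. Put $N=\dim S$.

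\subsection{The construction}
Let $L=\operatorname{div}(\ell)$ be an effective ample divisor on $S$, and give $\sO_S(L)$ a metric with positive curvature form $\Theta_L$. Since $P$ is big, for some $m>0$ there is a section $s\in H^0(Y,mP)$ with
$$\operatorname{div}(s)=R+f^\ast L,\qquad R\geq\Delta.$$
Choose a nonzero rational section $b$ of $\sO_Y(P)$, and local equations of $R$ on a finite open cover of $Y$. Adjoin to $\bC(Y)$ an $m$-th root of $s/b^m$ and of each of these equations. Let $\pi:Z\to Y$ be a smooth projective model of the resulting field such that $\Delta_Z=\pi^{-1}(\Delta)_{\rm red}$ has simple normal crossings. Put $h=f\pi$, and fix a K\"ahler form on $Z$.

By construction $\pi^\ast s=\tau^m$ for some $\tau\in H^0(Z,\pi^\ast P)$, and $\frac1m\pi^\ast R$ is an integral divisor. Hence $L_Z=\frac1mh^\ast L$ is integral too, and $\operatorname{div}(\tau)\geq\Delta_Z+L_Z$. Logarithmic forms pull back to logarithmic forms, so $\alpha\mapsto\tau\cdot\pi^\ast\alpha$ defines maps
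$$\iota:\pi^\ast\big(\Omega_Y^p(\log\Delta)(-P)\big)\longrightarrow\Omega^p_Z(\log\Delta_Z)(-\Delta_Z-L_Z)\subset\Omega^p_Z(-L_Z).$$
Thus, if $\alpha$ is a smooth $(0,k)$-form with values in $\Omega^p_Y(\log\Delta)(-P)$ on an open subset of $Y$, then $\iota(\alpha)$ is a smooth $(p,k)$-form on its preimage in $Z$, and
\begin{equation}\label{eq_iota}
|\iota(\alpha)|=O\big(|h^\ast\ell|^{1/m}\big)\quad\text{on compact sets.}
\end{equation}

Let $\Sigma=\operatorname{div}(t)$ be a reduced divisor containing $D$, the support of $L$ and the critical values of $h$. Let $(H,\theta)$ be the Higgs bundle of $h$ over $U=S\setminus\Sigma$. Over $S^o$ put $\sF^p=\Omega^p_{Y/S}(\log\Delta)(-P)$, so that $\sF^d=\sO$. The maps $\iota$ commute with wedge product by forms from $S$. Over $U$ they therefore induce maps $\iota:\pi^\ast\sF^p\to\Omega^p_{Z/S}$. Define
$$e=\iota(1)\in H^0(U,H^{d,0}),\qquad\rho=|\ell|^{-2/m}|t|^{2\delta},$$
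using any smooth metric on $\sO_S(\Sigma)$, with curvature form $\Theta_\Sigma$. Then $e\neq0$. The form $\ddbar\log\rho$ is the restriction of $\omega=\frac1m\Theta_L-\delta\Theta_\Sigma$. We fix $\delta>0$ so small that $\omega$ is K\"ahler.

\subsection{Two estimates}

\begin{lem}\label{lem_interior}
Over each compact subset of $S^o$ there is a constant $C$ such that $\|\theta_v^ke\|\leq C|\ell|^{1/m}|v|_\omega^k$ for all $k$ and all $v\in T_U$.
\end{lem}

\begin{proof}
Let $x\in U$. Filtering $\Omega^p_Y(\log\Delta)(-P)|_{Y_x}$ by the number of differentials from $S$ gives an extension
$$0\longrightarrow T_{S,x}^\vee\otimes\sF^{p-1}|_{Y_x}\longrightarrow\sG^p\longrightarrow\sF^p|_{Y_x}\longrightarrow0.$$
Up to sign, its coboundary map, evaluated on $v\in T_{S,x}$, is cup product with the logarithmic Kodaira--Spencer class $\kappa_v\in H^1(Y_x,T_{Y_x}(-\log\Delta_x))$. The same filtration of $\Omega_Z^p|_{Z_x}$ gives an extension whose coboundary map is $\theta$. Since $\iota$ maps the first extension to the second,
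\begin{equation}\label{eq_VZ}
\theta_v^ke=\pm\,\iota(\kappa_v^k\cdot1),\qquad\text{where }\ \kappa_v^k\cdot1\in H^k(Y_x,\sF^{d-k}|_{Y_x}).
\end{equation}

Now let $V\subset S^o$ be a coordinate neighborhood, which may meet $\Sigma$. By log smoothness, each $\partial/\partial z_j$ lifts to a smooth section $\zeta_j$ of $T_Y(-\log\Delta)$ over all of $f^{-1}(V)$. For $v=\sum v_j\,\partial/\partial z_j$ with constant coefficients, put $\mu_v=\sum v_j\bar\partial\zeta_j$. This is a $(0,1)$-form with values in $T_{Y/S}(-\log\Delta)$, and it represents $\kappa_v$ on each fiber.

Contract $1\in\sF^d$ with $\mu_v$ a total of $k$ times. Lift the result by a fixed smooth splitting of $\Omega_Y^{d-k}(\log\Delta)(-P)\to\sF^{d-k}$. This gives a smooth form $\alpha_v$ on $f^{-1}(V)$, which is a homogeneous polynomial of degree $k$ in the $v_j$. By (\ref{eq_VZ}), the form $\iota(\alpha_v)|_{Z_x}$ is a Dolbeault representative of $\pm\theta_v^ke$ for every $x\in V\cap U$. By (\ref{eq_iota}), its pointwise norm is $O(|\ell(x)|^{1/m}|v|_\omega^k)$, uniformly over compact subsets of $V$. The volume of $Z_x$ does not depend on $x\in U$. So the same bound holds for the $L^2$ norm, and hence for the Hodge norm.
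\end{proof}

\begin{lem}\label{lem_integral}
Let $\nu$ be a frame of $K_S+D$ on an open set $V\subset S$, and let $K\subset V$ be compact. Then $\int_{K\cap U}u_0\,|\nu\wedge\bar\nu|<\infty$.
\end{lem}

\begin{proof}
We have $\Omega_Y^{d+N}(\log\Delta)(-P)=f^\ast\sO_S(K_S+D)$. So $\Psi=\iota(f^\ast\nu)$ is a holomorphic form of top degree on $h^{-1}(V)$. Over $U$ it equals $\pm e\wedge h^\ast\nu$. By Fubini's theorem, our integral is a constant multiple of
$$\int_{h^{-1}(K\cap U)}(\rho\circ h)\,|\Psi\wedge\overline\Psi|.$$
The integrand is bounded by (\ref{eq_iota}).
\end{proof}

\subsection{Proof of Theorem \ref{thm_bound}}
By Lemma \ref{lem_interior}, $u_k(v)=O(|t|^{2\delta}|v|_\omega^{2k})$ locally over $S^o$. So $u_k$ is continuous on $T_{S^o}$. Together with (\ref{eq_chain}), this shows that Lemma \ref{lem_mean} applies to the functions $u_k(\gamma'(z))$, for any holomorphic $\gamma:\bD\to S^o$. Thus
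\begin{equation}\label{eq_mean}
u_k(\gamma'(0))\leq C_d\int_\bD u_0\circ\gamma.
\end{equation}

Around a given point of $S$, take a chart centered at that point which contains $K=\{\max|z_i|\leq3\}$ and in which $D=\{z_1\cdots z_l=0\}$. Put $\nu=dz_1\wedge\dots\wedge dz_N/(z_1\cdots z_l)$. For $x\in S^o$ with $\max|x_i|<1$, define
$$\varphi_x:\bD^N\to K\cap S^o,\qquad\varphi_x(w)=\big(x_1\exp w_1,\dots,x_l\exp w_l,\ x_{l+1}+w_{l+1},\dots,x_N+w_N\big).$$
This map is injective, and $\varphi_x^\ast\nu=dw_1\wedge\dots\wedge dw_N$. Apply (\ref{eq_mean}) with $k=0$ in each variable in turn:
$$u_0(x)\leq C_d^N\int_{\bD^N}u_0\circ\varphi_x\leq C_d^N\int_{K\cap U}u_0\,|\nu\wedge\bar\nu|.$$
The right side does not depend on $x$, and it is finite by Lemma \ref{lem_integral}. As $S$ is compact, $u_0$ is bounded.

Now (2) follows from (\ref{eq_mean}). The differential of $\varphi_x$ at $0$ sends the standard basis to the standard frame of $T_S(-\log D)$. So (3) follows from (2), applied to the restrictions of $\varphi_x$ to linear discs. Finally, the argument above is valid with $\delta/2$ in place of $\delta$. Hence $|t|^{-\delta}u_0$ is bounded, and $u_0$ tends to zero along $\Sigma$. This completes the proof of (1). \qed

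\section{Admissible families of lc stable minimal models}\label{section_admissible}

\subsection{Stable families}\label{section_stable}
A \emph{stable family} over a smooth variety $S$ is a flat projective morphism $f:(X,G)\to S$ with slc fibers such that $K_{X/S}+G$ is $\bQ$-Cartier and $f$-ample. The $\bQ$-divisor $G\geq0$ is required to avoid the generic points and the codimension one singular points of the fibers. The family has \emph{maximal variation} if a general fiber is isomorphic to only finitely many others. We use three known facts.
\begin{itemize}
\item[(S1)] Let a stable family be given over a dense open subset of a smooth projective variety $S$. Then there are a smooth projective variety $\widetilde S$, a generically finite surjection $\widetilde S\to S$, and a stable family over $\widetilde S$ that agrees with the pullback of the given one over a dense open subset. This follows from the properness of the Deligne--Mumford stack of stable pairs \cite[Theorem 8.1]{Kol}; see also \cite{KP}.
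\item[(S2)] If $f:(X,G)\to S$ is a stable family and $D\subset S$ is a reduced simple normal crossing divisor, then $(X,G+f^\ast D)$ is slc. This is inversion of adjunction \cite[Corollary 4.55]{Kol}. If the generic fiber is normal, so is $X$, and the pair is lc.
\item[(S3)] If $(X,G)\to S$ is a stable family of maximal variation over a smooth projective variety, with lc generic fiber, then $K_{X/S}+G$ is big. This is \cite[Proposition 2.15]{PX}, which rests on \cite{KP}.
\end{itemize}

Let $(X,B),A\to S$ be a family of lc stable minimal models of type $(d,\Phi_c,\Gamma,\sigma)$ over a smooth variety. By definition $K_{X/S}+B+\epsilon A$ is $\bQ$-Cartier for all small rational $\epsilon\geq0$. The condition that $(X_s,B_s+\epsilon A_s)$ be lc with ample log canonical divisor is open in $s$, and it persists when $\epsilon>0$ decreases. Condition (A2) persists as well. So for an admissible family we may fix $\epsilon$ such that (A2) holds and
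$$(X,G)\to S,\qquad G:=B+\epsilon A,$$
is a stable family. The coefficients of $A_s$ and $B_s$ lie in $c\bZ^{\geq0}$, so $G_s$ determines $(B_s,A_s)$ up to finitely many choices. Hence $(X,G)\to S$ has maximal variation if the classifying map is generically finite.

\subsection{Bigness of the relative log canonical divisor}
Let $f^o:(X^o,B^o),A^o\to S^o$ be an admissible family over a smooth quasi-projective variety, with model $(X',\Delta')$. Let $S$ be a smooth projective compactification of $S^o$ with simple normal crossing boundary $D$. Extend $X'\to S^o$ to a morphism $f:Y\to S$, with $Y$ smooth and projective, such that the reduced divisor $\Delta=\overline{\Delta'}\cup f^{-1}(D)$ has simple normal crossings.

\begin{prop}\label{prop_big}
If $\xi^o$ is generically finite, then $P=K_Y+\Delta-f^\ast(K_S+D)$ is big.
\end{prop}

\begin{proof}
Apply (S1) to $(X^o,G^o)$, where $G^o=B^o+\epsilon A^o$. We obtain $\beta:\widetilde S\to S$ and a stable family $\widetilde f:(\widetilde X,\widetilde G)\to\widetilde S$. After blowing up $\widetilde S$, we may assume that $\widetilde D=\beta^{-1}(D)_{\rm red}$ has simple normal crossings. By (S3), $Q=K_{\widetilde X/\widetilde S}+\widetilde G$ is big.

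Choose a projective resolution $q:W\to\widetilde X$ for which the induced generically finite map $p:W\to Y$ is a morphism. Define all canonical divisors by pulling back fixed rational forms of top degree on $Y$ and on $S$. Put $\Xi=p^\ast P-q^\ast Q$. We claim that $\Xi$ has nonnegative coefficient along each prime divisor $F\subset W$ whose image $E=p(F)$ is a divisor.

\emph{Case I: $E\subset\Delta$.} Write
$$\Xi=\Big(p^\ast(K_Y+\Delta)-q^\ast(K_{\widetilde X}+\widetilde G+\widetilde f^\ast\widetilde D)\Big)+q^\ast\widetilde f^\ast\Big(K_{\widetilde S}+\widetilde D-\beta^\ast(K_S+D)\Big).$$
The second summand is effective, because logarithmic forms pull back to logarithmic forms. At the generic point of $F$ we have $p^\ast(K_Y+\Delta)=K_W+F$. So the first summand has coefficient $1+a(F;\widetilde X,\widetilde G+\widetilde f^\ast\widetilde D)$, which is nonnegative by (S2).

\emph{Case II: $E\not\subset\Delta$ and $f(E)\neq S$.} Over $S^o$ the map $f$ is smooth with connected fibers. So $f(E)$ is a divisor, and its pullback over $S^o$ is $E$. Restrict to a neighborhood of the generic point of $f(E)$ over which $f(E)$ and $\beta^{-1}(f(E))_{\rm red}$ are smooth. Adding $f(E)$ to $D$ and $E$ to $\Delta$ does not change $P$ there, and the computation of Case I applies.

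\emph{Case III: $E\not\subset\Delta$ and $f(E)=S$.} Over a dense open subset of $S$, the map $\beta$ is \'etale and $(\widetilde X,\widetilde G)$ is the pullback of $(X^o,G^o)$. So the coefficient is $a(E;X^o,G^o)$, which is nonnegative by (A2).

The claim says that $p_\ast\Xi\geq0$. Let $M$ be an ample $\bQ$-divisor on $Y$, so small that $q^\ast Q-p^\ast M$ is $\bQ$-linearly equivalent to an effective divisor. Then the same is true of
$$(\deg p)(P-M)=p_\ast\Xi+p_\ast(q^\ast Q-p^\ast M).$$
Hence $P$ is big.
\end{proof}

\subsection{Base change}

\begin{lem}\label{lem_basechange}
The pullback of an admissible family $(X,B),A\to S$ by a morphism $V\to S$ of smooth varieties is admissible.
\end{lem}

\begin{proof}
By (A1), the model pulls back to a log smooth family $(X'_V,\Delta'_V)$ and a birational map $g_V$ satisfying (A1). To check (A2) we may assume that $S$ is affine. Choose $m$ such that $m(K_{X/S}+G)$ is Cartier and globally generated. Let $\alpha$ be a global section.

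We claim that $g^\ast\alpha$ is a regular section of $m(K_{X'/S}+\Delta')$. It has no pole along a divisor dominating $S$, by (A2) and because $(X,G)$ is lc. Any other prime divisor contains a whole fiber $X'_s$. By (A1), $g$ maps a general point of $X'_s$ to a point outside $G$ at which $X\to S$ is smooth. So $g^\ast\alpha$ is regular at such a point, and the claim follows.

Consequently $g_V^\ast\alpha_V$ is a regular section of $m(K_{X'_V/V}+\Delta'_V)$. Let $E\not\subset\Delta'_V$ be a prime divisor of $X'_V$. Choose $\alpha$ such that $\alpha_V$ generates $m(K_{X_V/V}+G_V)$ at the generic point of the center of $E$. Then $m\,a(E;X_V,G_V)=\operatorname{ord}_E(g_V^\ast\alpha_V)\geq0$.
\end{proof}

\section{Hyperbolicity of the base}\label{section_hyperbolicity}

We now prove Theorem \ref{thm_main}, assuming as we may that $\dim S^o>0$. Suppose that $\xi^o$ is generically finite, and that $S$ is a smooth projective compactification with simple normal crossing boundary $D$. Then Theorem \ref{thm_bound} applies, by Proposition \ref{prop_big}. We call this the \emph{standard situation} and use the notation of that theorem.

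\subsection{Viehweg hyperbolicity}
The push-forward of a big divisor by a proper birational morphism is big, so it suffices to treat the standard situation. By Campana--P\u{a}un \cite[Theorem 7.11]{CP} (see also \cite{Schn}), $K_S+D$ is big as soon as some positive tensor power of $\Omega^1_S(\log D)$ contains a big line bundle.

Let $w$ be the largest index with $u_w\not\equiv0$. Then $\theta_v^{w+1}e=0$ for all $v$. Differentiating in $v$ gives $\theta_{v'}\theta_v^we=0$ for any two tangent vectors $v,v'$ at the same point.

Let $p:\bP\to S$ be the bundle of lines in $T_S(-\log D)$, with tautological subbundle $\sO(-1)$. For a local holomorphic frame $v$ of $\sO(-1)$, put $\psi=\log u_w(v)$. Apply (\ref{eq_Griffiths}) to $\eta=\theta^w_ve$ along discs in $p^{-1}(U)$. It shows that $\psi$ is plurisubharmonic there, with $\ddbar\psi\geq p^\ast\omega$. By Theorem \ref{thm_bound}(3), $\psi$ is locally bounded above near $p^{-1}(\Sigma)$. So it extends across $p^{-1}(\Sigma)$, and the extension satisfies the same inequality.

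The functions $\psi$ are thus the weights of a singular metric on $\sO(w)$ with curvature at least $p^\ast\omega$. For a suitable smooth metric on $\sO(1)$ with curvature $\Theta$, and for $j\gg0$, the form $\Theta+jp^\ast\omega$ is K\"ahler. So $\sO(jw+1)$ has a metric whose curvature is a K\"ahler current, and $\sO(1)$ is big. If $L$ is ample on $S$, Kodaira's lemma gives some $n>0$ with
$$H^0\big(S,\operatorname{Sym}^n\Omega^1_S(\log D)\otimes\sO_S(-L)\big)=H^0\big(\bP,\sO(n)\otimes p^\ast\sO_S(-L)\big)\neq0.$$
Hence $K_S+D$ is big. \qed

\subsection{Big Picard theorem and Borel hyperbolicity}\label{section_Picard}
Let $\xi^o$ be quasi-finite and let $S$ be any projective compactification. After shrinking the disc, we are given a nonconstant holomorphic map $\gamma:\bD^\ast\to S^o$.

\emph{Step 1: Reduction to a Zariski dense curve.} The Zariski closure of the image of $\gamma$ in $S$ is irreducible. Let $V$ be a projective resolution of it on which the preimage of $S\setminus S^o$ is a simple normal crossing divisor. Let $V^o$ be the preimage of $S^o$. By Lemma \ref{lem_basechange} the family over $V^o$ is admissible, and its classifying map is generically finite. Since its source is a Riemann surface, $\gamma$ lifts to $V^o$, and it suffices to extend the lift. So we may assume that we are in the standard situation and that $\gamma$ has Zariski dense image.

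\emph{Step 2: The curve has finite area.} By density, $u_0\circ\gamma\not\equiv0$. Let $w$ be the largest index with $u_w(\gamma')\not\equiv0$, and put
$$\psi(z)=\log u_w\big(z\gamma'(z)\big)=2w\log|z|+\log u_w(\gamma'(z)).$$
This is a continuous map $\bD^\ast\to[-\infty,\infty)$, finite outside a countable set. Where it is finite, (\ref{eq_chain}) gives $\lap\psi\geq|\gamma'|^2_\omega$. So $\psi$ is subharmonic. For $0<|z|<\frac12$, apply Theorem \ref{thm_bound}(2) to the disc $\zeta\mapsto\gamma(z+z\zeta)$. This gives $\psi(z)\leq\log C$. Hence $\psi$ extends to a subharmonic function on $\bD$. Its Laplacian is a locally finite measure, so
$$\int_{0<|z|<1/2}\gamma^\ast\omega<\infty.$$

\emph{Step 3: Extension.} Bishop's theorem \cite{Bis} concerns a pure-dimensional analytic subset of the complement of an analytic set $E$ in a complex manifold. It says that the closure is analytic if the volume is locally finite near $E$. By Step 2, the closure of the graph of $\gamma$ is therefore an analytic curve in $\bD\times S$. It meets $\{0\}\times S$ in a finite set. This set is the cluster set of $\gamma$ at $0$, which is connected, so it is a single point. Riemann's extension theorem now extends $\gamma$ across $0$.

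It follows that a holomorphic map from a smooth affine curve to $S^o$ extends to the projective completion of the curve, and so is algebraic. By Javanpeykar--Kucharczyk \cite{JK}, if all holomorphic maps from smooth affine curves to a variety are algebraic, then so are all holomorphic maps to it from reduced schemes of finite type. This proves Borel hyperbolicity. \qed

\subsection{Pseudo Kobayashi hyperbolicity}\label{section_Kobayashi}
We work in the standard situation. By Theorem \ref{thm_bound}(1), $u_0$ attains a positive maximum at some point $x_0\in U$. At this point (\ref{eq_chain}), with $k=0$, gives
$$u_1(v)\geq u_0(x_0)\,|v|^2_\omega\qquad\text{for all }v\in T_{S,x_0}.$$
So the algebraic bundle map $v\mapsto\theta_ve$ is injective over a nonempty Zariski open set $U'\subset U$. Thus $u_1$ is a continuous hermitian pseudometric on $S^o$, positive definite on $U'$.

Apply Theorem \ref{thm_bound}(2) after composing with automorphisms of $\bD$. For every holomorphic $\gamma:\bD\to S^o$ we get $u_1(\gamma'(z))\leq C(1-|z|^2)^{-2}$. Hence the Kobayashi pseudo-distance is at least a positive multiple of the path pseudo-distance of $u_1$. Let $x\in U'$ and $y\neq x$. Every path from $x$ to $y$ leaves a fixed small ball around $x$, so its $u_1$-length is bounded below by a positive constant. The assertion follows, with exceptional set $S^o\setminus U'$. \qed

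\subsection{Brody hyperbolicity}
Let $\xi^o$ be quasi-finite, and suppose that $\gamma:\bC\to S^o$ is holomorphic and nonconstant. As in Step 1 of \S\ref{section_Picard}, we reduce to the standard situation with $\gamma$ Zariski dense. Then $\gamma(\bC)$ meets $U'$. But the Kobayashi pseudo-distance between any two points of $\gamma(\bC)$ is zero, which contradicts \S\ref{section_Kobayashi}. This completes the proof of Theorem \ref{thm_main}. \qed

\begin{rmk}
Condition (A1) was used only in Lemma \ref{lem_basechange}. So Viehweg hyperbolicity and pseudo Kobayashi hyperbolicity hold under (A2) alone. This corresponds to the weakly admissible families of \cite{SZ}.
\end{rmk}

\end{document}
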